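\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4}
\usepackage{float}
\floatstyle{plain}
\newfloat{algorithm}{tbp}{lop}
\floatname{algorithm}{Algorithm}

\newcommand{\U}{{\mathcal U}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\Sn}{{\mathcal S}_n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A stopping rule for coset enumeration\\ in finitely $L$-presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Hartung's theorem that the index of a finitely
  generated subgroup of a finitely $L$-presented group can be computed
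  whenever it is finite. Our algorithm computes the indices of an ascending
  chain of subgroups of a free group, and it stops as soon as a numerical
  inequality holds. No coset table is ever tested against the presentation.
  As applications, we recover the algorithms for membership in finite index
  subgroups and for recognizing finite quotients.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
The method of Todd and Coxeter~\cite{TC36} finds the index of a finitely
generated subgroup of a finitely presented group whenever that index is
finite. There is no such method for recursively presented groups in general,
even if the word problem is solvable~\cite{Rau}. The obstacle is that a coset
table may satisfy all the relators examined so far and still violate a later
one.\smallskip

Many infinitely presented groups have relators that arise from finitely many
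words by iterating finitely many substitutions. Lys\"enok~\cite{Lys85} found
such a presentation for the Grigorchuk group, and Bartholdi~\cite{Bar03}
developed the general notion of a \emph{finite $L$-presentation}.
Hartung~\cite{Har11} proved that finite indices remain computable for these
presentations.\smallskip

Hartung's algorithm has two parts. The first runs Todd--Coxeter enumerations
in a sequence of finitely presented covering groups, with growing time limits,
until one of them finishes. The second decides whether the resulting table
satisfies all relators; if it does not, the table is revised and tested again.
The test is justified by a reduction relation and a well-ordering on the monoid
of substitutions. In~\cite[Section~5]{HarRS}, the reduction relation is
replaced by equality of homomorphisms, so that the search becomes the
computation of a finite orbit. Bartholdi, Pernak and Rauzy~\cite{BPR} obtain
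the test, also for many infinite target groups, from equational Noetherianity
and decidability of the universal Horn theory. Rauzy~\cite{Rau} passes from
such a test to the index of a normal subgroup by running two searches, one for
upper and one for lower bounds.\smallskip

In this paper, we show that the test, the competing searches and the revision
of tables can all be dropped. In Section~\ref{sec:Chain}, we approximate the
preimage of the given subgroup by finitely generated subgroups
$H_0\leq H_1\leq\cdots$ of the free group $F$ of rank $d$. Their indices, finite
or not, are computed by Stallings folding, which always terminates. In
Section~\ref{sec:Stop}, we prove that
\[
  \textrm{if } n=[F:H_\ell] \textrm{ is finite and } (n!)^d\leq\ell,
  \textrm{ then $n$ is the required index.}
\]
The algorithm is therefore a single loop over $\ell$, and its correctness
rests on the pigeonhole principle. Applications follow in
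Section~\ref{sec:Apps}.\smallskip

The ingredients are not new. Folding as a means of coset enumeration for finite
presentations is due to Stallings and Wolf~\cite{SW87}; see
also~\cite[Section~4.2.1]{DV}. The termination argument is the one
in~\cite[Lemma~2]{Har11}. The finiteness of $\Hom(F,\Sn)$ is what makes the
searches in~\cite{Har11,HarRS} terminate, and finite-state arguments of this
kind are classical for $L$-systems; see~\cite{GR75}. Our contribution is to use
this finiteness as a bound on $\ell$, treating conjugations and substitutions
alike, so that the index certifies itself. The gain is in the proof. For actual
computations, the method of~\cite{Har11} is far preferable: the number $(n!)^d$
is very large, and Example~\ref{ex:Sharp} shows that it cannot be lowered by
much.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:Pre}
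Let $F$ be the free group on an alphabet $\X$ with $d\geq 1$ letters, and let
$|w|$ denote the length of $w\in F$. Maps are written as exponents and composed
from left to right. For a finite set $\Phi\subseteq\End(F)$, let $\Phi^*$ be
the set of words over $\Phi$. A word $\sigma=\psi_1\cdots\psi_m$ has length
$\|\sigma\|=m$ and acts on $F$ as the composite of its letters; the empty word
acts as the identity.\smallskip

A \emph{finite $L$-presentation} $\la\X\mid\Q\mid\Phi\mid\R\ra$ consists of
$\X$, $\Phi$, and two finite sets $\Q,\R\subseteq F$. It defines the group
$G=F/K$, where $K$ is the normal closure of
$\Q\cup\bigcup_{\sigma\in\Phi^*}\R^\sigma$. We do not assume that $K$ is
invariant under $\Phi$.\smallskip

We use two standard facts about free groups.
\begin{theorem}\label{thm:Free}
  \leavevmode
  \begin{enumerate}
  \item[(i)] {\rm (Schreier; see~\cite[Section~I.3]{LS77})} Subgroups of finite
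    index in $F$ are finitely generated.
  \item[(ii)] {\rm (Stallings~\cite{Sta83}; see also~\cite{KM02})} Given finitely
    many generators of a subgroup $H\leq F$, one can decide whether $n=[F:H]$
    is finite. If so, one can compute $n$ and the action
    $\varphi\colon F\to\Sn$ on the right cosets of $H$, numbered so that $H$ is
    the stabilizer of the point $1$.
  \end{enumerate}
\end{theorem}
The procedure in~(ii) draws the generators as labeled loops at a base vertex
and identifies equally labeled edges with a common origin or a common terminus
for as long as possible. The index is finite precisely if every letter then
enters and leaves every vertex, and in that case the graph is the coset graph.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Approximating the subgroup in the free group}\label{sec:Chain}
Let $\U\leq G$ be generated by the images of the words
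$g_1,\ldots,g_k\in F$, and put $E=\la g_1,\ldots,g_k\ra$. The preimage of $\U$
in $F$ is $EK$, so $[G:\U]=[F:EK]$. For $\ell\geq 0$, define
\[
  T_\ell=\Big\{\,w^{-1}sw \;\Big|\; |w|\leq\ell,\ \
     s\in\Q\cup\bigcup_{\|\sigma\|\leq\ell}\R^\sigma\Big\}
  \quad\textrm{and}\quad
  H_\ell=\la E,T_\ell\ra .
\]
The sets $T_\ell$ are finite and can be listed. Their union $T$ generates $K$
as a subgroup. Hence $H_0\leq H_1\leq\cdots$ is a chain of finitely generated
subgroups with union $EK$.
\begin{lemma}\label{lem:Chain}
  If $[G:\U]$ is finite, then $H_\ell=EK$ for all sufficiently large $\ell$.
\end{lemma}
\begin{proof}
  By Theorem~\ref{thm:Free}(i), the group $EK$ has a finite generating set, and
  this set lies in some member of the chain.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deciding when to stop}\label{sec:Stop}
In a finite image of $F$, long conjugating words and long words of
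substitutions can both be shortened.
\begin{lemma}\label{lem:Short}
  Let $\varphi\colon F\to P$ be a homomorphism to a finite group. If
  $\ell\geq|P|^d$, then $T^\varphi=T_\ell^\varphi$.
\end{lemma}
\begin{proof}
  Let $w^{-1}sw\in T$, where $s\in\Q$, or $s=r^\sigma$ with $r\in\R$ and
  $\sigma\in\Phi^*$. Its image is unchanged if we replace $w$ by a shortest word
  with the same image $w^\varphi$, and $\sigma$ by a shortest word with the same
  composite $\sigma\varphi\in\Hom(F,P)$. We make these replacements.

  The $|w|+1$ prefixes of $w$ now have distinct images in $P$, since otherwise
  the segment between two of them could be deleted. Thus $|w|<|P|\leq\ell$.
  Likewise, if $\sigma=\psi_1\cdots\psi_m$, then the $m+1$ homomorphisms
  $\psi_{i+1}\cdots\psi_m\varphi$, for $0\leq i\leq m$, are distinct: if those
  for $i<j$ were equal, the segment $\psi_{i+1}\cdots\psi_j$ could be deleted.
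  Thus $m<|\Hom(F,P)|=|P|^d\leq\ell$. So the new element lies in $T_\ell$.
\end{proof}

This suggests Algorithm~\ref{alg:Index}.
\begin{algorithm}[H]
  \begin{center}
  \begin{minipage}{11cm}
    \begin{tabbing}
      {\scshape Index}($\X$, $\Q$, $\Phi$, $\R$, $g_1,\ldots,g_k$)\\
      \quad\={\bf for} $\ell=0,1,2,\ldots$ {\bf do}\\
      \>\quad\=Compute $n:=[F:H_\ell]$ by Theorem~\ref{thm:Free}(ii).\\
      \>\>{\bf if} $n<\infty$ {\bf and} $(n!)^d\leq\ell$ {\bf then}\\
      \>\>\quad{\bf return} $n$ and the action $\varphi\colon F\to\Sn$ on the
        cosets of $H_\ell$.
    \end{tabbing}
  \end{minipage}
  \end{center}
  \caption{Coset enumeration for a finite $L$-presentation}
  \label{alg:Index}
\end{algorithm}

\begin{theorem}\label{thm:Main}
  For every finite $L$-presentation and every finitely generated subgroup $\U$
  of the group $G$ it defines, the algorithm {\scshape Index} terminates if and
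  only if $[G:\U]$ is finite. It then returns $[G:\U]$ and the action of the
  generators of $G$ on the right cosets of $\U$.
\end{theorem}
\begin{proof}
  Suppose that the algorithm stops at step $\ell$. The elements of $T_\ell$ lie
  in $H_\ell$, so their images under $\varphi$ fix the point $1$. By
  Lemma~\ref{lem:Short} with $P=\Sn$, the images of all elements of $T$ fix
  $1$; that is, $T\subseteq H_\ell$. Hence $H_\ell=EK$. So $[G:\U]=n$ is finite
  and the output is correct.

  Conversely, suppose that $[G:\U]$ is finite. By Lemma~\ref{lem:Chain}, the
  value of $n$ is eventually constant and finite, so $(n!)^d\leq\ell$ holds for
  some $\ell$.
\end{proof}

The proof of the main theorem is now complete. The following example, which is
not used elsewhere, shows that the index can stay at a wrong value for nearly
as long as our rule allows.
\begin{example}\label{ex:Sharp}
  Maurer and Rhodes~\cite{MR65} proved that, for a finite non-abelian simple
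  group $P$, every map $P^e\to P$ is given by a word in $e$ variables and
  constants from $P$. Let $n\geq5$ and $d\geq 3$, put $e=d-2$, and let $P$ be the
  alternating group of degree $n$, with generators $\alpha$ and $\beta$. List
  $P^e$ as $p_0,\ldots,p_{N-1}$, where $N=(n!/2)^{d-2}$. Take
  $\X=\{a,b,x_1,\ldots,x_e\}$, and define $\varphi_i\colon F\to P$ by
  $a\mapsto\alpha$, $b\mapsto\beta$ and $(x_1,\ldots,x_e)\mapsto p_i$.

  Constants can be written as words in $\alpha$ and $\beta$. The theorem of
  Maurer and Rhodes therefore provides an endomorphism $\sigma$ fixing $a$ and
  $b$ such that $\sigma\varphi_i=\varphi_{i+1}$ for $i\leq N-2$, and a word
  $r\in F$ such that $r^{\varphi_i}=1$ exactly for $i\leq N-2$. Let
  $G=\la\X\mid\emptyset\mid\{\sigma\}\mid\{r\}\ra$, and let $E$ be the
  stabilizer of $1$ under $\varphi_0$. This is a finitely generated maximal
  subgroup of index $n$ in $F$.

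  For $\ell\leq N-2$, we have $T_\ell\subseteq\ker\varphi_0$, and hence
  $[F:H_\ell]=[F:E]=n$. However, $r^{\sigma^{N-1}}$ acts non-trivially, so one of
  its conjugates lies outside $E$. Thus $EK=F$, and the true index is $1$.
  Consequently, the bound $(n!)^d$ in Algorithm~\ref{alg:Index} cannot be
  replaced by $(n!/2)^{d-2}-2$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further applications}\label{sec:Apps}
The other decidability results of~\cite{Har11} follow at once.
\begin{corollary}
  Given a finite $L$-presentation, generators of a finite index subgroup $\U$,
  and a word $w\in F$, one can decide whether $w$ represents an element of $\U$.
\end{corollary}
\begin{proof}
  Compute $\varphi$ by Theorem~\ref{thm:Main} and check whether $w^\varphi$
  fixes $1$.
\end{proof}

\begin{corollary}\label{cor:Quot}
  A homomorphism $\varphi\colon F\to P$ to a finite group factors through $G$ if
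  and only if it kills $\Q$ and $\R^\sigma$ for all $\sigma\in\Phi^*$ with
  $\|\sigma\|\leq|P|^d$. In particular, this property is decidable.
\end{corollary}
\begin{proof}
  Put $\ell=|P|^d$. The condition says that $\varphi$ kills $T_\ell$. By
  Lemma~\ref{lem:Short}, this holds if and only if $\varphi$ kills $T$, which
  generates $K$.
\end{proof}

For $P=\Sn$, Corollary~\ref{cor:Quot} decides whether a coset table is valid in
the sense of~\cite{Har11}. It also shows that $G$ has the same actions on at
most $n$ points as the finitely presented group
\[
  \Big\la\,\X\;\Big|\;\Q\cup\bigcup_{\|\sigma\|\leq(n!)^d}\R^\sigma\Big\ra .
\]
The natural map from this group onto $G$ therefore induces a bijection between
their subgroups of index at most $n$. So any low-index subgroup algorithm for
finite presentations lists these subgroups of $G$, with no duplicates to
remove.

\end{document}
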